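\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\title[Cordes-Nirenberg estimates for deforming kernels]{An elementary proof of Cordes-Nirenberg estimates for nonlocal equations with deforming kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the gradient H\"older estimate of dos Prazeres, Sobral and Urbano for nonlocal Isaacs equations whose kernels are shaped by a solution of a Monge-Amp\`ere equation. A single maximum principle is applied twice, first to the solution and then to its regularized increments. No Harnack inequality, stability lemma or regularity theorem for a limit equation is needed. The proof covers every exponent below $\sigma_0-1$, is uniform in the order $\sigma\in[\sigma_0,2)$, and requires no integrability assumption on the Monge-Amp\`ere solution.
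\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of viscosity solutions of
\begin{equation}\label{eq}
\inf_{\alpha\in\mathcal A}\sup_{\beta\in\mathcal B}L_{\alpha\beta}u(x)=f(x),
\end{equation}
the Isaacs equation of a two-player game driven by jump processes. Writing $\delta(u,x,y):=u(x+y)+u(x-y)-2u(x)$, the linear operators are
\begin{equation}\label{kernels}
L_{\alpha\beta}u(x):=(2-\sigma)\int_{\R^n}\delta(u,x,y)\,\frac{b_{\alpha\beta}(x,y)}{v_\phi(y)^{\frac{n+\sigma}{2}}}\,dy,
\qquad \Lambda^{-1}\le b_{\alpha\beta}\le\Lambda,
\end{equation}
with $1<\sigma_0\le\sigma<2$. Here $\phi\in C^2(\R^n)$ is a convex function such that
\begin{equation}\label{MA}
0<\gamma\le\det D^2\phi\le\Gamma\quad\mbox{in }\R^n,
\end{equation}
and $v_\phi(y):=\phi(y)-\phi(0)-D\phi(0)\cdot y$. The sets $S_r^\phi:=\{v_\phi<r^2\}$ are the sections of $\phi$. The Cordes-Nirenberg condition asks that, for some $b\in L^\infty(\R^n)$ and a small $\eta$,
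\begin{equation}\label{close}
|b_{\alpha\beta}(x,y)-b(y)|<\eta\quad\mbox{for all }\alpha,\beta\mbox{ and all }(x,y)\in S_2^\phi\times\R^n.
\end{equation}

Dos Prazeres, Sobral and Urbano \cite[Theorem 1]{PSU} showed that, under \eqref{close}, bounded solutions in $S^\phi_2$ belong to $C^{1,\alpha_0}(S^\phi_1)$. They assume that
\begin{equation}\label{A1}
\int_{\R^n}\frac{|y|^{1+\alpha_1}}{1+v_\phi(y)^{\frac{n+\sigma_0}{2}}}\,dy<\infty\quad\mbox{for some }\alpha_1<\sigma_0-1,
\end{equation}
and obtain $\alpha_0<\min\{\alpha_*,\alpha_1\}$, where $\alpha_*$ is an exponent coming from \cite{K}. We prove the theorem for all $\alpha_0<\sigma_0-1$, without \eqref{A1}. One point of the original statement needs correcting: with Euclidean H\"older norms, the constant must depend on $\phi$ and not only on $\gamma$ and $\Gamma$ (Remark \ref{constant}). We show that this dependence disappears after an explicit linear change of variables.

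For $\phi=|\cdot|^2$, estimates of this type go back to Caffarelli and Silvestre \cite{CS2}, who perturbed the theory they had built in \cite{CS1} and needed some smoothness of the kernels. Kriventsov \cite{K} treated rough kernels, using boundary estimates and repeated approximation by solutions of Dirichlet problems. For translation invariant equations, Serra \cite{S} found a shorter route through blow-up and a Liouville theorem. Fern\'andez-Real and Ros-Oton \cite{FR} used blow-up to reach all orders of regularity below $\sigma$, for very general kernels, as an a priori estimate for classical solutions of linear equations. The proof in \cite{PSU} combines the H\"older theory for deforming kernels of Caffarelli, Teymurazyan and Urbano \cite{CTU}, a stability lemma for varying ellipticity classes, a compactness argument and Kriventsov's theorem. The proofs for viscosity solutions in this list all rest on estimates of Krylov-Safonov type and on passing to the limit in a sequence of equations.

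The argument below uses neither. Near the origin, $v_\phi$ is comparable to a quadratic form, and the rest of the kernel is integrable. Moving that part to the right-hand side, we find that both $u$ and $-u$ are subsolutions of one translation invariant operator, which is linear up to a small term. For any two such subsolutions $v$ and $w$, doubling the variables gives
\begin{equation}\label{idea}
v(x)+w(z)\le\sup(v+w)+C|x-z|^\theta,\qquad\theta:=\sigma_0/2.
\end{equation}
With $(v,w)=(u,-u)$, this is a H\"older estimate. Next, let $v$ and $w$ be sup-convolved increments of $u$ and $-u$ with step $|h|\le\lambda$. They have size $\lambda^\theta$ and their sum is at most $C\lambda^{2\theta}$. A second use of \eqref{idea} therefore bounds the second differences of $u$ at scale $\lambda$ by $C\lambda^{2\theta}=C\lambda^{\sigma_0}$. This is an improvement of flatness, and it can be iterated.

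The tools are classical. The proof of \eqref{idea} is the method of Ishii and Lions \cite{IL}, in the nonlocal form given by Barles, Chasseigne and Imbert \cite{BCI}; see also \cite{DK}. Sup-convolutions come from Jensen \cite{J}. Applying a H\"older estimate to increments, and iterating affine approximations, are standard steps \cite{CC}, carried out for nonlocal equations with control of the growth at infinity in \cite{CS2,K,S}. For other uses of multi-point maximum principles beyond the Lipschitz level, for second order equations, see \cite{T,HLT}. What we add is the observation that \eqref{idea}, stated for a pair of functions, can be applied directly to the increments of a solution of the \emph{perturbed} equation, so that no limit equation appears. The only result we quote without proof is John's lemma on ellipsoids.

Section \ref{sec2} fixes the definitions and reduces \eqref{eq} to a pair of inequalities. Section \ref{sec3} contains the maximum principle and the approximation lemma. The main theorem is stated and proved in Section \ref{sec4}.

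\section{Preliminaries, definitions and a reduction}\label{sec2}

Fix $\alpha_0\in(0,\sigma_0-1)$ and set
$$
p:=1+\alpha_0,\qquad\theta:=\sigma_0/2,\qquad\kappa:=2^{\frac{n+2}{2}}\Lambda,
$$
so that $\theta<1<p<2\theta\le\sigma$. A constant is \emph{universal} if it depends only on $n,\Lambda,\sigma_0$ and $\alpha_0$. Unless we say otherwise, $C$ and $c$ denote positive universal constants. We write
$$
d\mu(y):=(2-\sigma)|y|^{-n-\sigma}dy,\qquad m(y):=\min\{|y|^2,|y|^p\},
$$
and note that
\begin{equation}\label{m}
\int_{\R^n}m\,d\mu=|\partial B_1|\Big(1+\frac{2-\sigma}{\sigma-p}\Big)\le C.
\end{equation}

A function $v$ is \emph{touched from above} at $x$ if there is a $C^2$ function $\varphi$ with $\varphi\ge v$ near $x$ and $\varphi(x)=v(x)$. Adding $|\cdot-x|^2$ to $\varphi$, we can always make the inequality strict away from $x$.

\begin{definition}
Let $u$ be bounded and measurable in $\R^n$ and continuous in $S_2^\phi$, and let $f$ be bounded. We call $u$ a viscosity subsolution of \eqref{eq} in $S_2^\phi$ if the following holds. Whenever $\varphi\in C^2(\overline N)$ touches $u$ strictly from above at $x$ in a neighbourhood $N\subset S_2^\phi$, the function $\tau$ equal to $\varphi$ in $N$ and to $u$ elsewhere satisfies $\inf_\alpha\sup_\beta L_{\alpha\beta}\tau(x)\ge f(x)$. Supersolutions are defined with the inequalities reversed, and a solution is both.
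\end{definition}

\begin{definition}
A \emph{model operator} with range $R\ge1$ and defect $\varepsilon>0$ is
$$
\M v(x):=\int_{B_R}\big(a(y)\,\delta(v,x,y)+\varepsilon\,\delta^+(v,x,y)\big)\,d\mu(y),
$$
where $a:B_R\to[\kappa^{-1},\kappa]$ is measurable and $\delta^+:=\max\{\delta,0\}$. If $v$ is bounded and measurable in $B_R(x)$ and is touched from above at $x$, then $\delta^+(v,x,y)=O(|y|^2)$, so $\M v(x)\in[-\infty,\infty)$ is well defined. We write $\M v\ge-A$ in an open set if $\M v(x)\ge-A$ at each point $x$ of that set at which $v$ is touched from above.
\end{definition}

Model operators are translation invariant and positively homogeneous, and adding an affine function to $v$ does not change $\M v$. If $\M v\ge-A$ in $B_3$ and $0<r\le1$, then $v(r\,\cdot)$ satisfies the same inequality in $B_{3/r}$, with $r^\sigma A$ in place of $A$, for the model operator with coefficient $a(r\,\cdot)$, range $R/r$ and the same defect.

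We now normalize $\phi$. By convexity and \eqref{MA}, the matrix $D^2\phi(0)$ is positive definite. Put $Q:=(\frac12D^2\phi(0))^{-1/2}$, so that $\det Q\ge\Gamma^{-1/2}$ and $v_\phi(Qy)=|y|^2+o(|y|^2)$ as $y\to0$. By convexity, $v_\phi$ then grows at least linearly, and its sections are bounded. Hence we can fix $\rho\in(0,1]$ so small that the matrix $T:=\rho Q$ satisfies
\begin{equation}\label{T}
\tfrac12\rho^2|y|^2\le v_\phi(Ty)\le2\rho^2|y|^2\quad\mbox{for }|y|\le1,\qquad S_1^\phi+T\overline B_4\subset S_2^\phi.
\end{equation}
The only global information we need about $\phi$ is the following standard bound.

\begin{lema}\label{tail}
We have $\displaystyle\int_{\R^n\setminus TB_1}v_\phi^{-\frac{n+\sigma}{2}}\,dy\le C\gamma^{-1/2}\rho^{-\sigma}$.
\end{lema}

\begin{proof}
John's lemma \cite{John} says that a convex body contains an ellipsoid whose dilation by the factor $n$ about its centre contains the body. So the closure of $S_t^\phi$ contains an ellipsoid $\{|P(y-y_0)|\le1\}$, with $P$ positive definite and $|S_t^\phi|\le n^n|B_1|/\det P$. The function $v_\phi(y)-2t^2|P(y-y_0)|^2$ is nonnegative at $y_0$ and negative on the boundary of the ellipsoid. At an interior maximum, $D^2\phi\le4t^2P^2$, so $\gamma\le(2t)^{2n}(\det P)^2$. Thus $|S_t^\phi|\le C\gamma^{-1/2}t^n$.

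By \eqref{T} and convexity, $v_\phi\ge\rho^2/4$ outside $TB_1$. With $t_j:=2^{j-1}\rho$, the integral is therefore at most $\sum_{j\ge0}t_j^{-n-\sigma}|S^\phi_{t_{j+1}}|\le C\gamma^{-1/2}\rho^{-\sigma}$.
\end{proof}

\begin{proposition}\label{reduction}
Assume \eqref{close}, and let $u$ be a viscosity solution of \eqref{eq} in $S_2^\phi$. For $x_0\in S_1^\phi$, let $U(x):=u(x_0+Tx)$. Then there is a model operator with range $1$ and defect $\varepsilon=2\kappa\eta$ such that $\M(\pm U)\ge-A$ in $B_3$, where
$$
A:=\Gamma^{1/2}\big(\|f\|_{L^\infty(S_2^\phi)}+C\gamma^{-1/2}\|u\|_{L^\infty(\R^n)}\big).
$$
\end{proposition}

\begin{proof}
Let $b_0:=\max\{b-\eta,\Lambda^{-1}\}$, so that $b_0\le b_{\alpha\beta}\le b_0+2\eta$. For $y\in B_1\setminus\{0\}$, put
$$
\omega(y):=\Big(\frac{\rho^2|y|^2}{v_\phi(Ty)}\Big)^{\frac{n+\sigma}{2}},\qquad a(y):=b_0(Ty)\,\omega(y).
$$
By \eqref{T}, we have $\kappa^{-1}\le a\le\kappa$ and $0\le b_{\alpha\beta}(\cdot,Ty)\,\omega(y)-a(y)\le\varepsilon$. Hence
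\begin{equation}\label{envelope}
b_{\alpha\beta}(\cdot,Ty)\,\omega(y)\,t\le a(y)\,t+\varepsilon t^+\quad\mbox{for all }t\in\R.
\end{equation}

Suppose that $\varphi$ touches $U$ strictly from above at $x\in B_3$. For small $r$, let $\tau_r$ be equal to $\varphi$ in $B_r(x)$ and to $U$ elsewhere. Test the equation at $x_0+Tx$ with $\tau_r(T^{-1}(\cdot-x_0))$, and split each integral in \eqref{kernels} into two parts. In $TB_1$, the substitution $y\mapsto Ty$ turns $(2-\sigma)v_\phi^{-(n+\sigma)/2}dy$ into $\rho^{-\sigma}(\det Q)\,\omega\,d\mu$, and we use \eqref{envelope}. Outside $TB_1$, we use Lemma \ref{tail}. The resulting bound does not depend on $\alpha$ and $\beta$, and gives
$$
-\|f\|_{L^\infty(S_2^\phi)}\le\rho^{-\sigma}\Big((\det Q)\,\M\tau_r(x)+C\gamma^{-1/2}\|u\|_{L^\infty(\R^n)}\Big).
$$
Thus $\M\tau_r(x)\ge-A$. As $r\downarrow0$, $\delta(\tau_r,x,y)$ decreases to $\delta(U,x,y)$, so $\M U(x)\ge-A$ by monotone convergence, as in \cite[Lemma 3.3]{CS1}. The function $-u$ solves $\sup_\alpha\inf_\beta L_{\alpha\beta}(-u)=-f$, and the same argument applies to it.
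\end{proof}

\section{Approximation by affine functions}\label{sec3}

We begin with the precise form of \eqref{idea}.

\begin{lema}\label{two}
There are universal $\varepsilon_0\in(0,1]$ and $C_0$ with the following property. Let $\M$ have range $R\ge1$ and defect $\varepsilon\le\varepsilon_0$, and let $A>0$. If $v,w\in C(\overline B_{R+1})$ satisfy
$$
|v(x)|,\,|w(x)|\le A(1+|x|)^p\quad\mbox{in }\overline B_{R+1},\qquad\M v,\,\M w\ge-A\quad\mbox{in }B_1,
$$
then
$$
v(x_0)+w(z_0)\le\sup_{B_1}(v+w)+C_0A|x_0-z_0|^\theta\quad\mbox{for all }x_0,z_0\in B_{1/2}.
$$
\end{lema}

\begin{proof}
We may take $A=1$. Let $g(h):=|h|^\theta$. For $h\ne0$, we have
\begin{equation}\label{gup}
\delta(g,h,y)\le C|h|^\theta m(y/|h|)\quad\mbox{for all }y\in\R^n.
\end{equation}
This follows from Taylor's formula if $|y|\le|h|/2$, and from $\delta(g,h,y)\le2|y|^\theta$ otherwise. Moreover, $D^2g(e)e\cdot e=-\theta(1-\theta)<0$ for unit vectors $e$. By continuity of $D^2g$, rotation invariance and homogeneity, there is a universal $c\in(0,1/4)$ such that
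\begin{equation}\label{gdown}
\delta(g,h,2y)\le-c|h|^{\theta-2}|y|^2\quad\mbox{for }y\in\mathcal C_h,
\end{equation}
where $\mathcal C_h:=\{y:|y|<c|h|,\ |y\cdot h|>(1-c)|y||h|\}$. In polar coordinates, $\int_{\mathcal C_h}|y|^2d\mu=c'(c|h|)^{2-\sigma}\ge c'c|h|^{2-\sigma}$, with $c'>0$ universal.

Let $s:=\sup_{B_1}(v+w)\ge-2$ and $N\ge80$, and suppose that
$$
v(x_0)+w(z_0)>s+Ng(x_0-z_0)\quad\mbox{for some }x_0,z_0\in B_{1/2}.
$$
We show that $N$ is universally bounded. Let $(x,z)$ maximize
$$
\Phi(x,z):=v(x)+w(z)-Ng(x-z)-640|x-x_0|^2
$$
over $\overline B_1\times\overline B_1$, and let $h:=x-z$. The maximum exceeds $s$, so $h\ne0$. Since $|v|,|w|\le4$ in $\overline B_1$, we also have $N|h|^\theta+640|x-x_0|^2<10$. Hence $|h|<1/8$, $|x-x_0|<1/8$ and $x,z\in B_{3/4}$. In particular, $v$ is touched from above at $x$, and $w$ at $z$.

For $y,y'\in B_{1/4}$, the inequality $\Phi(x+y,z+y')+\Phi(x-y,z-y')\le2\Phi(x,z)$ reads
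\begin{equation}\label{master}
\delta(v,x,y)+\delta(w,z,y')\le N\delta(g,h,y-y')+1280|y|^2.
\end{equation}
For $y\in B_R\setminus B_{1/4}$, the growth bound gives $|\delta(v,x,y)|+|\delta(w,z,y)|\le Cm(y)$, so this region contributes at most $C$ to the integrals below.

Use \eqref{master} with $y'=-y$ in $\mathcal C_h$, recalling that $\delta$ is even in its last variable, and with $y'=y$ in the rest of $B_{1/4}$. By \eqref{gdown} and \eqref{m},
$$
\int_{B_R}a(y)\big(\delta(v,x,y)+\delta(w,z,y)\big)\,d\mu\le C-c_1N|h|^{\theta-\sigma},
$$
with $c_1>0$ universal. Next, use \eqref{master} once with $y'=0$ and once with $y=0$. By \eqref{gup} and \eqref{m},
$$
\int_{B_R}\big(\delta^+(v,x,y)+\delta^+(w,z,y)\big)\,d\mu\le C+CN|h|^{\theta-\sigma}.
$$
Altogether,
$$
-2\le\M v(x)+\M w(z)\le C-(c_1-C\varepsilon)N|h|^{\theta-\sigma}.
$$
Choose $\varepsilon_0$ with $C\varepsilon_0\le c_1/2$. Since $|h|^{\theta-\sigma}\ge1$, we conclude that $N\le C$.
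\end{proof}

The approximation lemma follows by using Lemma \ref{two} twice.

\begin{lema}\label{approx}
There is a universal $C_1$ with the following property. For each $\lambda\in(0,1/8]$ there is $\varepsilon>0$, depending only on $\lambda$ and universal constants, such that if $\M$ has defect $\varepsilon$ and any range $R\ge1$, and $u\in C(\overline B_{4R})$ satisfies
$$
|u(x)|\le(1+|x|)^p\quad\mbox{in }\overline B_{4R},\qquad\M(\pm u)\ge-\varepsilon\quad\mbox{in }B_{3R},
$$
then $|u-\ell|\le C_1\lambda^{\sigma_0}$ in $\overline B_\lambda$ for some affine function $\ell$.
\end{lema}

\begin{proof}
We take $\varepsilon\le\varepsilon_0$, and write $C_\lambda$ for constants that may also depend on $\lambda$.

\smallskip
\noindent\emph{Step 1: first differences.} For $x\in\overline B_{R+1}$, apply Lemma \ref{two} to $u(x+\cdot)$ and $-u(x+\cdot)$, with $A=(1+|x|)^p$. This gives
\begin{equation}\label{holder}
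|u(x+h)-u(x)|\le C_0(1+|x|)^p|h|^\theta\quad\mbox{for }x\in\overline B_{R+1},\ |h|<1/2.
\end{equation}
Fix $|h|\le\lambda$, put $k:=100\lambda^{-4}$, and define two continuous functions on $\overline B_{R+1}$ by
$$
v_\pm(x):=\max_{|z|\le\lambda^2}\Big\{\pm\big(u(x+h+z)-u(x)\big)-k|z|^2\Big\}.
$$
By \eqref{holder},
\begin{equation}\label{size}
|v_\pm(x)|\le C\lambda^\theta(1+|x|)^p\quad\mbox{in }\overline B_{R+1},\qquad v_++v_-\le C\lambda^{2\theta}\quad\mbox{in }B_1.
\end{equation}
The second bound holds because $v_+(x)+v_-(x)\le u(x+h+z)-u(x+h+z')$ for some $z,z'\in\overline B_{\lambda^2}$.

\smallskip
\noindent\emph{Step 2: the increments are subsolutions.} We claim that $\M v_\pm\ge-C_\lambda\varepsilon$ in $B_1$. By symmetry, it is enough to treat $v:=v_+$. Suppose that $v$ is touched from above at $x\in B_1$. Let $z$ realize the maximum defining $v(x)$, and put $q:=x+h+z\in B_2$. Comparing with $z=0$ and using $|u|\le9$ in $B_2$, we get $k|z|^2\le18$, so $|z|\le\lambda^2/2$.

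If $|y|<R$ and $|y'-y|\le\lambda^2/2$, then $z+y'-y$ is admissible in the maximum defining $v(x+y)$. Hence
\begin{equation}\label{contact}
v(x+y)\ge u(q+y')-u(x+y)-k|z+y'-y|^2,
\end{equation}
with equality for $y=y'=0$. Taking $y=0$ shows that $u$ is touched from above at $q$. Taking $y'=0$ shows that $-u$ is touched from above at $x$. Adding \eqref{contact} for $(y,y')$ and $(-y,-y')$, and subtracting twice the equality, we obtain
\begin{equation}\label{master2}
\delta(u,q,y')+\delta(-u,x,y)\le\delta(v,x,y)+2k|y-y'|^2.
\end{equation}
It follows that, for all $y\in B_R$,
\begin{align*}
\delta(u,q,y)+\delta(-u,x,y)&\le\delta(v,x,y),\\
\delta^+(u,q,y)+\delta^+(-u,x,y)&\le\delta^+(v,x,y)+C_\lambda m(y).
\end{align*}
The first line is \eqref{master2} with $y'=y$. For $|y|\le\lambda^2/2$, the second line follows from the cases $y=0$ and $y'=0$ of \eqref{master2}. For larger $|y|$, it follows from the growth bound on $u$. Multiply the first line by $a(y)$ and the second by $\varepsilon$, add, and integrate. By \eqref{m},
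$$
-2\varepsilon\le\M u(q)+\M(-u)(x)\le\M v(x)+C_\lambda\varepsilon,
$$
which proves the claim. We now fix $\varepsilon$, independently of $h$ and $R$, so small that $\M v_\pm\ge-\lambda^\theta$ in $B_1$.

\smallskip
\noindent\emph{Step 3: second differences.} By \eqref{size} and Step 2, Lemma \ref{two} applies to $v_+$ and $v_-$ with $A=C\lambda^\theta$. For $|x|\le\lambda$, taking $z=0$ in the definition of $v_\pm$ gives
$$
\delta(u,x,h)\le v_+(x)+v_-(x-h)\le C\lambda^{2\theta}+C\lambda^\theta|h|^\theta.
$$
The same holds for $-u$. Since $2\theta=\sigma_0$, we have proved that
\begin{equation}\label{second}
|\delta(u,x,h)|\le C\lambda^{\sigma_0}\quad\mbox{for all }x,h\in\overline B_\lambda.
\end{equation}

Finally, fix an even $\psi\in C_c^\infty(B_1)$ with $\int\psi=1$. Let $\psi_\lambda:=\lambda^{-n}\psi(\cdot/\lambda)$ and $\bar u:=u*\psi_\lambda$. Since $D^2\psi_\lambda$ is even and has integral zero,
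\begin{align*}
\bar u(x)-u(x)&=\frac12\int\delta(u,x,h)\,\psi_\lambda(h)\,dh,\\
D^2\bar u(x)&=\frac12\int\delta(u,x,h)\,D^2\psi_\lambda(h)\,dh.
\end{align*}
By \eqref{second}, $|\bar u-u|\le C\lambda^{\sigma_0}$ and $|D^2\bar u|\le C\lambda^{\sigma_0-2}$ in $\overline B_\lambda$. So $\ell(x):=\bar u(0)+D\bar u(0)\cdot x$ has the required property.
\end{proof}

\section{Gradient regularity for variable coefficients}\label{sec4}

We can now state the main result. Recall that the matrix $T$ in \eqref{T} depends only on $\phi$.

\begin{teo}\label{main}
Let $1<\sigma_0\le\sigma<2$ and $0<\alpha_0<\sigma_0-1$. There is $\eta>0$, depending only on $n,\Lambda,\sigma_0$ and $\alpha_0$, with the following property. Let $\phi\in C^2(\R^n)$ be convex and satisfy \eqref{MA}, assume \eqref{close}, and let $u$ be a bounded viscosity solution of \eqref{eq} in $S_2^\phi$. Then $u\in C^{1,\alpha_0}(S_1^\phi)$ and
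\begin{equation}\label{normalized}
\|u\circ T\|_{C^{1,\alpha_0}(T^{-1}S_1^\phi)}\le C\Big(\|u\|_{L^\infty(\R^n)}+\|f\|_{L^\infty(S_2^\phi)}\Big),
\end{equation}
where $C$ depends only on $n,\Lambda,\sigma_0,\alpha_0,\gamma$ and $\Gamma$. Consequently,
\begin{equation}\label{euclid}
\|u\|_{C^{1,\alpha_0}(S_1^\phi)}\le C\big(1+\|T^{-1}\|\big)^{1+\alpha_0}\Big(\|u\|_{L^\infty(\R^n)}+\|f\|_{L^\infty(S_2^\phi)}\Big).
\end{equation}
\end{teo}

The exponent $\min\{\alpha_*,\alpha_1\}$ of \cite{PSU} is smaller than $\sigma_0-1$. Applying the theorem with this exponent covers the whole range considered there, with a single $\eta$. We first prove a pointwise version for model operators.

\begin{teo}\label{pointwise}
There are universal $\varepsilon>0$ and $C$ with the following property. If $\M$ has range $1$ and defect $\varepsilon$, and $u\in C(\overline B_4)$ satisfies $\M(\pm u)\ge-A$ in $B_3$ for some $A\ge0$, then there is an affine function $\ell$ such that
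$$
|u(x)-\ell(x)|\le C\big(\|u\|_{L^\infty(B_4)}+A\big)|x|^p\quad\mbox{in }B_4.
$$
\end{teo}

\begin{proof}
Let $C_2:=8/(1-2^{-\alpha_0})$. Fix a universal $\lambda\le1/8$ with $C_1C_2\lambda^{\sigma_0-p}\le1$, and take the corresponding $\varepsilon$ from Lemma \ref{approx}. After dividing $u$ by $\lambda^{-p}\|u\|_{L^\infty(B_4)}+A/\varepsilon$, we may assume that $|u|\le\lambda^p$ and $A\le\varepsilon$. Let
$$
E(s):=\min_{\ell\text{ affine}}\ \max_{\overline B_s}|u-\ell|.
$$
Then $E(s)\le s^p$ for $s\in[\lambda,4]$. We show that this extends to all $s\in(0,4]$.

Suppose that $0<r\le1$ and that $E(s)\le s^p$ for all $s\in[r,4]$. Choose an affine function $\ell_r$ with $\ell_r(0)=u(0)$ and $|u-\ell_r|\le2r^p$ in $\overline B_r$, and put $W(s):=\max_{\overline B_s}|u-\ell_r|$. We have
$$
(u-\ell_r)(x)=2(u-\ell_r)(x/2)+\delta(u,x/2,x/2),
$$
and the last term is at most $4E(s)$ in absolute value when $|x|\le s$. Hence
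$$
W(s)\le2W(s/2)+4s^p\quad\mbox{for }s\in[r,4].
$$
This gives $W(s)\le8s^p$ on $[r,2r]$. Since $2^{1-p}C_2+4\le C_2$, induction over dyadic intervals gives $W(s)\le C_2s^p$ on $[r,4]$. Therefore
\begin{equation}\label{growth}
|u(x)-\ell_r(x)|\le C_2(r+|x|)^p\quad\mbox{in }\overline B_4.
\end{equation}
Now let
$$
\tilde u(x):=\frac{(u-\ell_r)(rx)}{C_2r^p},\qquad R:=1/r.
$$
By \eqref{growth} and $r^{\sigma-p}\le1$, this function satisfies the hypotheses of Lemma \ref{approx} for the rescaled model operator, which has range $R$. Thus
$$
E(\lambda r)\le C_1C_2r^p\lambda^{\sigma_0}\le(\lambda r)^p.
$$

If the bound $E(s)\le s^p$ holds on $[\lambda^j,4]$ for some $j\ge1$, this argument applies to every $r\in[\lambda^j,1]$ and extends the bound to $[\lambda^{j+1},4]$. So the bound holds on $(0,4]$, and \eqref{growth} holds for every $r\in(0,1]$. In particular, the coefficients of $\ell_r$ are bounded. Any limit point $\ell$ of $\ell_r$ as $r\to0$ satisfies $|u(x)-\ell(x)|\le C_2|x|^p$.
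\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eta:=\varepsilon/(2\kappa)$, with $\varepsilon$ from Theorem \ref{pointwise}. Let $V:=u\circ T$ and $K:=\|u\|_{L^\infty(\R^n)}+\|f\|_{L^\infty(S_2^\phi)}$, and allow $C$ to depend also on $\gamma$ and $\Gamma$. By Proposition \ref{reduction} and Theorem \ref{pointwise}, for each $\xi\in T^{-1}S_1^\phi$ there is an affine function $\ell_\xi$ with
$$
|V(x)-\ell_\xi(x)|\le CK|x-\xi|^{1+\alpha_0}\quad\mbox{in }B_4(\xi).
$$
So $V$ is differentiable at $\xi$, with $DV(\xi)=D\ell_\xi$. Since $|\ell_\xi|\le CK$ in $B_1(\xi)$, we have $|DV(\xi)|\le CK$.

Let $\xi,\xi'\in T^{-1}S_1^\phi$ and $d:=|\xi-\xi'|$. If $d\le1$, then $|\ell_\xi-\ell_{\xi'}|\le CKd^{1+\alpha_0}$ in $B_d(\xi)$, and hence $|DV(\xi)-DV(\xi')|\le CKd^{\alpha_0}$. If $d>1$, the same inequality follows from the bound on $DV$. This proves \eqref{normalized}, and \eqref{euclid} follows by the chain rule.
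\end{proof}

\begin{rem}\label{constant}
In \cite[Theorem 1]{PSU}, the constant in \eqref{euclid} is said to depend on $\phi$ only through $\gamma$ and $\Gamma$. The proof given there also lets it depend on $D^2\phi$ (see Lemma 1 and the proof of Theorem 3 in that paper), and for $n\ge2$ this cannot be avoided. Indeed, let $P:=\operatorname{diag}(t,t^{-1},1,\dots,1)$, $\phi(y):=|Py|^2$ and $b_{\alpha\beta}=b=1$. Then $\det D^2\phi=2^n$, and \eqref{close} and \eqref{A1} hold for every $t>0$. Fix $u_0\in C_c^\infty(\R^n)$ with $\partial_1u_0(0)=1$. The function $u(x):=u_0(Px)$ solves \eqref{eq} with
$$
f(x)=\int_{\R^n}\delta(u_0,Px,y)\,d\mu(y).
$$
Both $u$ and $f$ are bounded independently of $t$, while $\partial_1u(0)=t$. So a factor depending on $\phi$ must appear in \eqref{euclid}. It is the normalized estimate \eqref{normalized} that holds with a constant depending on $\phi$ only through $\gamma$ and $\Gamma$.
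\end{rem}

\end{document}
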